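\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Norms and integral power operations in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Away from characteristic $p$, the Steenrod operations of Voevodsky \cite{Voe} and Brosnan \cite{Bro} on mod $p$ Chow groups are the coefficients of one multiplicative operation, the norm along a $\mu_p$-torsor. Norms go back to Evens \cite{Eve}. On integral Chow groups they exist along every finite \'etale morphism, by work of Fulton and MacPherson \cite{FM}; see also Bachmann and Hoyois \cite{BHoy}. In characteristic $p$ a $\mu_p$-torsor is inseparable, so this theory does not apply to it.

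Building on Frankland and Spitzweck \cite{FS}, Primozic \cite{Pri} defined operations $P^i$ in characteristic $p$ by specializing Voevodsky's, and proved the Cartan formula and the Adem relations on mod $p$ Chow groups. Annala and Elmanto \cite{AE} obtained these relations in all bidegrees. Bachmann and Hopkins \cite{BHop} then determined all stable operations and proved the Hopkins--Morel isomorphism over every base. These works do not produce the norms that ought to lie behind the $P^i$. Annala and Elmanto ask for them in \cite[Remark 1.3]{AE}, where they propose extending the \'etale norms to finite flat morphisms.

We answer this question for Chow groups. Let $X$ be a smooth variety over any field, and let $f:Y\to X$ be a finite flat local complete intersection morphism of degree $d$ whose cotangent complex has class $0$ in $K_0(Y)$. We construct multiplicative maps
$$N_f:A^n(Y)\to CH^{nd}(X)$$
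with integral coefficients, where $A^n(Y)=CH^n(Y)$ if $Y$ is smooth. They extend the \'etale norms and are compatible with base change, composition and Euler classes (Theorem \ref{main}). The hypothesis holds for every torsor under a finite group scheme $G$, whether or not $G$ is commutative or lifts to characteristic $0$. So each $G$ has an integral total power operation
$$P_G:CH^n(X)\to CH^{n|G|}(X\times BG).$$
The operations of \cite{Pri} on Chow groups, with their Cartan formula, are the case $G=\mu_p$ (Theorem \ref{power}). As applications, we obtain a Riemann--Roch formula without denominators for these morphisms, and a substitute for Cayley's embedding $G\subset S_{|G|}$ on Chow rings.

The hypothesis on the cotangent complex cannot be dropped. In Section \ref{S:no} we show that the \'etale norms have no natural extension to all finite flat morphisms, even mod $p$ and even on divisor classes. In particular, mod $p$ motivic cohomology has no flat norm structure. Our positive results concern Chow groups only. We do not construct norms on higher Chow groups.

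The main geometric step is Theorem \ref{rigid}: in characteristic $0$, the framed Hilbert scheme of \cite{EHK1} has the same Chow ring as its \'etale locus. This is an unstable analogue for Chow groups of the Barratt--Priddy--Quillen theorem. That framings should be relevant is suggested by Segal's infinite loop structure on the units of cohomology \cite{Seg}. We reach characteristic $p$ by specialization, as in \cite{FS} and \cite{Pri}. For cycles that do not lift we use the theorem of Bachmann and Hopkins and the Hilbert scheme models for algebraic cobordism of \cite{EHK3} and \cite{BEH}.

\section{Prior results on norms and setup}

For a Noetherian scheme $S$, write $\Sm_S$ for the category of smooth quasi-projective $S$-schemes and $H(S)$ for the $\infty$-category of motivic spaces. Let $k$ be a field. A morphism in $H(k)$ between objects of $\Sm_k$ will be called a \emph{motivic map}. Motivic maps act on Chow groups, since $CH^n$ is represented by $K(\Z(n),2n)$.

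Base changes of finite flat morphisms are often singular. For a quasi-projective $k$-scheme $Y$ we therefore use Fulton's ring \cite{Ful1}
$$A^*(Y)=\colim_{Y\to U,\ U\in \Sm_k}CH^*(U).$$
It is contravariant, contains Chern classes, and equals $CH^*(Y)$ when $Y$ is smooth.

Let $T\in\Sm_S$ and let $g:Z\to T$ be finite and flat. For $U\in\Sm_S$, let $R_g(U)\in\Sm_S$ be the Weil restriction of $U\times_SZ$ along $g$. A point of $R_g(U)$ is a point $t$ of $T$ with a morphism $Z_t\to U$.

\begin{lemma}\label{weil}
The functor $R_g$ extends to an endofunctor of $H(S)$ that preserves sifted colimits and commutes with base change in $S$. Natural transformations between functors of this form extend to $H(S)$.
\end{lemma}

\begin{proof}
Work with presheaves that take finite disjoint unions to products. They are freely generated by $\Sm_S$ under sifted colimits. The extension of $R_g$ to such presheaves is pullback to $Z$, followed by $g_*$ and by the forgetful functor from $T$ to $S$. Each of these preserves sifted colimits and motivic equivalences; for $g_*$ this is \cite[Proposition 2.11]{BHoy}. The other claims follow from the universal property.
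\end{proof}

If $k$ is the base and $g$ is \'etale of degree $d$, then $R_g(U)$ is \'etale locally $T\times U^d$. For a cycle $y$ of codimension $n$ on $U$, the cycle $y^{\times d}$ descends to $R_g(U)$. Its pullback along the section defined by $u:Z\to U$ is the \'etale norm $N_g(u^*y)$. We use the following facts from \cite{FM} and \cite[Section 14]{BHoy}. The \'etale norms satisfy properties (1), (3), (4) and (5) below. Moreover, the class of $y^{\times d}$ is pulled back from a class on $R_g(K(\Z(n),2n))$, so it is natural for motivic maps in $U$.

\begin{definition}
A morphism $f:Y\to X$ is framable if it is finite of constant degree, syntomic (that is, flat and a local complete intersection), and $[L_f]=0$ in $K_0(Y)$.
\end{definition}

Framable morphisms are stable under base change and composition. A torsor $f$ under a finite $k$-group scheme $G$ is framable. Indeed, $G$ is a local complete intersection. Restricting the cotangent complex of $Y\times_XY\cong Y\times G$ over $Y$ to the diagonal gives $L_f\simeq \cO_Y\otimes_ke^*L_{G/k}$, and $e^*L_{G/k}$ has rank $0$.

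The following theorem is proved in Sections \ref{S:hilb} to \ref{S:p}.

\begin{theorem}\label{main}
Let $k$ be any field. For all $X\in\Sm_k$ and all framable $f:Y\to X$ of degree $d$, there are maps $N_f:A^n(Y)\to CH^{nd}(X)$, $n\geq0$, with the following properties.
\begin{enumerate}
\item They commute with base change along every morphism $X'\to X$ in $\Sm_k$.
\item If $f$ is \'etale, $N_f$ is the \'etale norm.
\item $N_f(1)=1$ and $N_f(yy')=N_f(y)N_f(y')$. If $y,y'$ have the same codimension, then $N_f(y+\ell y')\equiv N_f(y)\bmod \ell$ for every integer $\ell$.
\item If $Y$ is smooth and $g:Z\to Y$ is framable, then $N_{fg}=N_fN_g$. For a disjoint union over $X$, we have $N_{f\sqcup f'}(y,y')=N_f(y)N_{f'}(y')$.
\item If $V$ is a vector bundle of rank $r$ on $Y$, then $N_f(c_r(V))=c_{rd}(f_*V)$.
\item If $f$ is the projection $X\times Z\to X$ for a finite $k$-scheme $Z$, then $N_f(f^*x)=x^d$.
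\end{enumerate}
In characteristic $0$, the maps $N_f$ are determined by \textup{(1)} and \textup{(2)}.
\end{theorem}

\section{Cycles on the framed Hilbert scheme}\label{S:hilb}

Fix a Noetherian scheme $B$, an integer $m\geq1$ and $U\in\Sm_B$. Products in this section are taken over $B$. For $d,r\geq0$, let $F^r_d(U)$ be the $B$-scheme whose $T$-points are the triples $(Z,\phi,u)$, where
\begin{itemize}
\item $Z\subset\A^m_T$ is a closed subscheme, with ideal $I$, that is finite syntomic of degree $d$ over $T$;
\item $\phi$ is an $m$-tuple of generators of $I/I^{r+2}$;
\item $u:V(I^{r+1})\to U$ is a $B$-morphism.
\end{itemize}
The local complete intersection locus of the Hilbert scheme is smooth over $B$. Over it, $\phi$ ranges over an open subset of a vector bundle and $u$ over a Weil restriction. Hence $F^r_d(U)\in\Sm_B$. The morphism $F^{r+1}_d(U)\to F^r_d(U)$ is a torsor under a vector bundle, and $F^r_d(U\times\A^m)\to F^r_d(U)$ is a vector bundle.

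We put $F_d(U)=F^0_d(U)$. This is the framed Hilbert scheme of \cite[Section 5.1]{EHK1} with labels in $U$. It equals $R_g(U)$ for the universal family $g$ over $F_d(B)$, and $g$ is framable. Let $F_d^{\mathrm{et}}(U)$ be the open subscheme where $Z$ is \'etale.

Fix $r\geq0$ and $s\geq1$. Let $q:\Sigma_d(U)\to F^r_d(U)$ be the $s$th relative symmetric power of the universal family. It is finite, and we think of its points as triples $(Z,\phi,u)$ with $s$ marked points on $Z$. Let $\Sigma_d^\circ(U)$ be the open subscheme where the marked points are distinct. Let $J(U)$ parametrize unordered $s$-tuples of distinct points $z$ of $\A^m$, each with an $r$-jet at $z$ of a morphism $(\phi,u)$ to $\A^m\times U$ such that $\phi(z)=0$.

\begin{lemma}\label{jets}
The morphism $e:\Sigma^\circ_d(U)\to J(U)$ that takes jets at the marked points is smooth.
\end{lemma}

\begin{proof}
The symmetric group acts freely on distinct points, so we may order them. Let $A'\to A$ be a surjection of Artinian local rings. Suppose given an $A$-point of the source and a lift to $A'$ of its image. Extend $(\phi,u)$ to the completion of $\A^m_A$ along $Z$. The marked points lie in different connected components of this completion. Since $\A^m\times U$ is smooth, $(\phi,u)$ lifts to a morphism $(\phi',u')$ on the corresponding completion of $\A^m_{A'}$ with the prescribed jets. On the closed fiber $\phi'$ is a regular sequence. So $Z'=V(\phi')$ is finite syntomic over $A'$, and $(Z',\phi',u')$ is the required lift.
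\end{proof}

Taking $s=1$, we see that the universal family over $F_d(U)$ is smooth over $B$. Taking also $r=1$, we see that $F_d^{\mathrm{et}}(U)$ is dense, because jets with invertible differential are dense.

\begin{theorem}\label{rigid}
Let $B$ be a smooth variety over a field of characteristic $0$. Then restriction
$$CH^*(F_d(U))\to CH^*(F_d^{\mathrm{et}}(U))$$
is an isomorphism.
\end{theorem}

\begin{proof}
We must show that every cycle supported outside the \'etale locus is rationally equivalent to $0$. We prove a stronger statement by induction.

For $a\leq d$, let $(F^r_a(U)\times F^r_{d-a}(U))^\circ$ be the open subscheme of disjoint pairs. It has a smooth projection $\mathrm{pr}$ to $F^r_a(U)$, and taking unions gives an \'etale morphism $\mu$ to $F^r_d(U)$. For a cycle $\gamma$ on $F^r_a(U)$ put
$$\langle\gamma\rangle=\mu_*\mathrm{pr}^*\gamma .$$
Here $\mu_*$ sends a subvariety to the closure of its image, multiplied by the degree. This is an operation on cycles, not on their classes. It commutes with pullback along the affine bundles that increase $r$ or replace $U$ by $U\times\A^m$.

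\medskip
\noindent\emph{Claim.} For all $U$, $r$ and $a\leq d$, let $\gamma\subset F^r_a(U)$ be a subvariety whose generic member $Z$ is not \'etale. Then $\langle\gamma\rangle=0$ in $CH^*(F^r_d(U))$.
\medskip

The case $a=d$, $r=0$ is the theorem. We use induction on the number $s\geq1$ of geometric points of $Z$.

\emph{Step 1: describing $\gamma$ by jets.}
By homotopy invariance we may increase $r$. So assume that $\gamma$ is the preimage of a subvariety $\gamma_0\subset F^{r_0}_a(U)$, where $r+1\geq d(r_0+2)$. At a geometric point of a subscheme of length at most $d$, with maximal ideal $\mathfrak m$, we have $\mathfrak m^{r+1}\subset I^{r_0+2}\subset\mathfrak mI$. By Nakayama's lemma, the $r$-jet of $(\phi,u)$ at this point determines the local component of $Z$ together with its data of level $r_0$.

The fiber of $\Sigma_a^\circ(U)$ over the generic point of $\gamma$ has exactly one geometric point. Since the characteristic is $0$, the underlying point $x$ has the same residue field as the generic point of $\gamma$. Let $C\subset J(U)$ be the closure of $e(x)$.

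By the first paragraph, every point of $e^{-1}(e(x))\subset\Sigma^\circ_a(U)$ lies over the generic point of $\gamma_0$, and is therefore a specialization of $x$. As $e$ is smooth, $e^*[C]=[\overline{x}]$ on $\Sigma_a^\circ(U)$.

Call a point of $\Sigma_b(U)$ \emph{full} if every geometric point of $Z$ is marked. At any point of $\Sigma^\circ_b(U)$ over $e(x)$, the marked components of $Z$ have total length $a$. So for $b\neq a$ no component of $e^*[C]$ has a full generic point.

\emph{Step 2: a deformation.}
Put $U'=U\times\A^m$ and write its labels as $(u,\psi)$. For $b\leq d$ define
$$E:\Sigma_b^\circ(U')\times\A^1\to J(U)\times\A^1$$
over $\A^1=\Spec\,\Z[\lambda]$ by taking, at each marked point $z$, the jet of
$$\bigl(\phi+\lambda(\psi-\psi(z)),\ u\bigr).$$
This is the composite of $e\times\mathrm{id}$ for $U'$, an automorphism of $J(U')\times\A^1$, and a projection. So $E$ is smooth. Let $\Gamma_b$ be the closure of $E^{-1}(C\times\A^1)$ in $\Sigma_b(U')\times\A^1$. It is reduced and flat over $\A^1$. Write $\Gamma_b(0)$ and $\Gamma_b(1)$ for the cycles of two of its fibers. They are rationally equivalent.

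Since the generic member of $\gamma$ is not \'etale, every point of $C$ contains a jet with $\det d\phi=0$. Hence at every point of $\Gamma_d$ the differential of $\phi+\lambda\psi$ is singular at some marked point. It follows that $q_*\Gamma_d(1)$ is disjoint from the section $\psi=\mathrm{id}_{\A^m}-\phi$ of the vector bundle $F^r_d(U')\to F^r_d(U)$. Therefore
\begin{equation}\label{zero}
q_*\Gamma_d(0)=q_*\Gamma_d(1)=0\quad\text{in }CH^*(F^r_d(U')).
\end{equation}

\emph{Step 3: the special fiber.}
Taking the union with an unmarked subscheme gives \'etale morphisms
$$\mu:(\Sigma_b(U')\times F^r_{d-b}(U'))^\circ\to\Sigma_d(U').$$
The morphism $E$ does not depend on unmarked components, and closure commutes with flat pullback. So $\mu^*\Gamma_d=\mathrm{pr}^*\Gamma_b$, and hence $\mu^*\Gamma_d(0)=\mathrm{pr}^*\Gamma_b(0)$.

As $b$ varies, each point of $\Sigma_d(U')$ has exactly one preimage under $\mu$ whose first projection is full. It is obtained by separating the marked components of $Z$ from the others, so it has the same residue field. Let $\Gamma_b^{\mathrm{full}}$ be the part of $\Gamma_b(0)$ formed by the components with full generic point. Comparing coefficients gives $\Gamma_d(0)=\sum_b\mu_*\mathrm{pr}^*\Gamma_b^{\mathrm{full}}$. Thus we have an equality of cycles
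\begin{equation}\label{decomp}
q_*\Gamma_d(0)=\sum_{b\leq d}\langle q_*\Gamma_b^{\mathrm{full}}\rangle .
\end{equation}

On $\Sigma_b^\circ(U')$, the cycle $\Gamma_b(0)$ is the pullback of $e^*[C]$. By Step 1, the components of the $\Gamma_b^{\mathrm{full}}$ that meet $\Sigma^\circ_b(U')$ contribute exactly the pullback of $\langle\gamma\rangle$ to \eqref{decomp}.

At the generic point of any other component, all points of $Z$ are marked and two marked points coincide. So $Z$ has fewer than $s$ geometric points. It is not \'etale: the point lies in the closure of $\Sigma^\circ_b(U')$, and over the \'etale locus $\Sigma_b^\circ(U')$ is closed in $\Sigma_b(U')$. There are no such components if $s=1$. If $s>1$, they contribute $0$ by the induction hypothesis for $U'$. By \eqref{zero}, the pullback of $\langle\gamma\rangle$ to $F^r_d(U')$ is rationally equivalent to $0$. The claim follows from homotopy invariance.
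\end{proof}

\section{Definition of norms in characteristic $0$}

We now take $B=\Spec(k)$. The inclusion $\A^m\subset\A^{m+1}$ induces stabilization morphisms between the schemes $F_d(U)$, by appending the last coordinate to $\phi$.

\begin{lemma}\label{universal}
Let $k$ be any field. Suppose given maps $\cP_d:CH^n(U)\to CH^{nd}(F_d(U))$ that are natural in $U\in\Sm_k$ and compatible with stabilization. Then there is a unique system of maps $N_f$ that satisfies Theorem \ref{main}\textup{(1)} and has $N(u^*y)=\cP_d(y)$ for the universal families.
\end{lemma}

\begin{proof}
Let $f:Y\to X$ be framable, and take $u:Y\to U$ and $y\in CH^n(U)$. By Jouanolou's trick we may assume that $X$ is affine. Embed $Y$ in $\A^m_X$. The conormal bundle is stably free because $[L_f]=0$, so it is free after increasing $m$. A basis gives a morphism $h:X\to F_d(U)$, and we must put $N_f(u^*y)=h^*\cP_d(y)$.

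Fix $m$. Embeddings are parametrized by an open subset of a vector bundle on $X$. Embeddings with a basis are parametrized by an open subset $T$ of a vector bundle on that scheme. So $CH^*(X)\to CH^*(T)$ is surjective, and all sections of $T\to X$ induce the same pullback. Together with stabilization, this shows that $h^*\cP_d(y)$ is independent of the choices. Two Jouanolou devices are compared on their fiber product. By naturality in $U$, the result depends only on $u^*y\in A^n(Y)$. Compatibility with base change is now clear.
\end{proof}

\begin{definition}
If $\mathrm{char}(k)=0$, let $\cP_d(y)\in CH^{nd}(F_d(U))$ be the unique class whose restriction to $F_d^{\mathrm{et}}(U)$ is the \'etale norm of $u^*y$.
\end{definition}

By Theorem \ref{rigid} and Lemma \ref{weil}, $\cP_d$ is compatible with stabilization and natural for all motivic maps, because this is true on the \'etale locus.

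\begin{proposition}\label{char0}
In characteristic $0$, the resulting maps $N_f$ satisfy \textup{(1)--(5)} of Theorem \ref{main} and are determined by \textup{(1)} and \textup{(2)}.
\end{proposition}

\begin{proof}
Properties (1) and (2) and uniqueness hold by construction. For (3) and (5) it suffices to treat the universal family over $F_d(U)$, with $U$ a Grassmannian in (5). By Theorem \ref{rigid} we may restrict to the \'etale locus, where they are known. For disjoint unions the universal base is $F_d(U)\times F_{d'}(U)$. We apply Theorem \ref{rigid} to each factor in turn, with the other factor as $B$.

Let $g$ have degree $d'$. The universal base for the identity $N_{fg}(y)=N_fN_g(y)$ is $F_d(F_{d'}(U))$, where the inner scheme may be formed in $\A^{m'}$ with $m'>ndd'$. By Theorem \ref{rigid} we may restrict to $F_d^{\mathrm{et}}(F_{d'}(U))$. Put $B=F_d^{\mathrm{et}}(\Spec(k))$ and let $B'\to B$ be its universal family. A point of $F_d^{\mathrm{et}}(F_{d'}(U))$ consists of a point of $B$ and $d$ framed labelled subschemes of $\A^{m'}$, indexed by the fiber of $B'$.

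Translating one subscheme shows that the locus where two of them meet has codimension at least $m'$. So we may remove it. What remains is an open and closed subscheme of $F_{dd'}(U\times B')$, formed over $B$. Theorem \ref{rigid} applies again and reduces us to the case where $f$ and $g$ are both \'etale.
\end{proof}

\section{Specialization and lifts of cycle classes}

In this section $k=\Fp$, $D=\Z_p$ and $K=\mathbb{Q}_p$. Let $i$ and $j$ be the inclusions of the closed and the generic point of $\Spec(D)$. Let $H\Z$ be Spitzweck's spectrum \cite{Spi}, which represents higher Chow groups over $D$.

The unit $H\Z_k\to i^*j_*H\Z_K$ has a retraction \cite[Theorem 1.4]{Pri}, as shown by Frankland and Spitzweck. It gives homomorphisms
$$\sigma:H^{*,*}(j^*\mathcal X,\Z)\to H^{*,*}(i^*\mathcal X,\Z)$$
that are natural in $\mathcal X\in H(D)$ and satisfy $\sigma j^*=i^*$. For $\mathcal X\in\Sm_D$, every cycle on $\mathcal X_K$ extends to $\mathcal X$. So on Chow rings $\sigma$ is the usual specialization homomorphism \cite[Section 20.3]{Ful2}.

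We have defined $\cP_d$ only on varieties, and not on the space $K(\Z(n),2n)$. To specialize it we pass through algebraic cobordism. Put $W^n_S=\Omega^\infty_{\PP^1}\Sigma^{2n,n}\MGL_S\in H(S)$, and let $L_*$ be the Lazard ring.

\begin{lemma}\label{HM}
\begin{enumerate}
\item If $\cU$ is in $\Sm_D$ or $\Sm_k$, then $\MGL^{2n,n}(\cU)\to CH^n(\cU)$ is surjective, with kernel $\sum_{l>0}L_l\cdot\MGL^{2n+2l,n+l}(\cU)$.
\item For $n\geq1$, the morphism $i^*W^n_D\to W^n_k$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Bachmann and Hopkins prove that $\MGL/(a_1,a_2,\ldots)\simeq H\Z$ over every base, where the $a_l$ generate $L_*$ \cite[Theorem 7.2]{BHop}. By the construction in \cite[Section 4]{Spi2}, this gives a tower $\cdots\to M_1\to M_0=\MGL$, compatible with base change, with
$$M_l/M_{l+1}\simeq\Sigma^{2l,l}H\Z\otimes L_l.$$
Here $M_l$ is a colimit of spectra $\Sigma^{2c,c}\MGL$ indexed by the monomials of degree $c\geq l$.

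Let $\omega$ denote the underlying $S^1$-spectrum. Over a Noetherian base of dimension at most $1$, a connective motivic spectrum has no homotopy sheaves below degree $-1$ \cite{Dru}. So $\omega\Sigma^{2n,n}M_l$ has none below degree $n+l-1$. Hence $M_l^{a,n}(\cU)=0$ for fixed $a,n,\cU$ and large $l$.

Since $H^{a,b}(\cU,\Z)=0$ for $a>2b$, descending induction gives $M_l^{2n+1,n}(\cU)=0$ for all $l$. This proves surjectivity in (1). The image in $CH^{n+l}(\cU)\otimes L_l$ of a class in $M_l^{2n,n}(\cU)$ therefore lifts to $\MGL^{2n+2l,n+l}(\cU)\otimes L_l$. Subtracting the lift and continuing with $l+1$ gives the description of the kernel.

For (2) we adapt the proof of \cite[Proposition 6.1]{Pri}, which is credited there to Hoyois. The morphism $i^*\omega E\to\omega i^*E$ is an equivalence for $E=\Sigma^{2c,c}H\Z$, by base change for the motivic complexes \cite[Theorem 8.18]{Spi}. So its cone for $E=\Sigma^{2n,n}\MGL$ is the same as for $E=\Sigma^{2n,n}M_l$. The latter becomes arbitrarily connected as $l$ grows, so the cone is zero.

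The complex $\Z(c)$ on $\Sm_D$ has no cohomology sheaves above degree $c$ \cite[Section 4]{Gei}. By the tower, $\omega\Sigma^{2n,n}\MGL_D$ has homotopy sheaves only in positive degrees. Thus $W^n_D$ is connected and $\omega\Sigma^{2n,n}\MGL_D$ is its infinite bar construction. Pullback preserves connectedness and bar constructions. So $i^*W_D^n\to W^n_k$ is a morphism of connected commutative monoids that is an equivalence on infinite bar constructions. It is an equivalence by the $S^1$-recognition principle over perfect fields \cite[Theorem 3.1.12 and Corollary 3.1.15]{EHK1}.
\end{proof}

The next lemma is a variant of the main result of \cite{BEH}. We give the proof because we need labels, and need to avoid the plus construction in characteristic $0$.

\begin{lemma}\label{ind}
Let $n\geq1$. There are a sequence $\cH_1\to\cH_2\to\cdots$ in $\Sm_D$, with colimit $\cH$, and a morphism $\cH\to W^n_D$, such that $\cH_k\to W^n_k$ and $\cH_K\to W^n_K$ have sections.
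\end{lemma}

\begin{proof}
Let $h=\coprod_l h_l$ be the commutative monoid of finite syntomic schemes with a morphism to $\PP^n$, graded by degree. By \cite[Section 3.4]{EHK3} there is a monoid morphism $h\to\Omega^\infty_{\PP^1}(\MGL\wedge\PP^n_+)$, compatible with base change. Over a perfect field it is the group completion in motivic spaces. Let $x\in h_1$ be a $D$-point of $\PP^{n-1}\subset\PP^n$. We show that over $k$ and $K$ this group completion is the telescope $\Z\times\colim_lh_l$ of addition of $x$.

First, the cyclic permutation of $x+x+x$ is a trivial loop in the motivic localization of $h_3$. Indeed, sending a binary cubic form to its zero scheme in $\PP^1$, with constant label, defines a morphism $[(\A^4-0)/SL_2]\to h_3$. The source is $\A^1$-simply connected by Morel's connectivity theorem \cite{Mor}, since $\A^4-0$ is simply connected and $SL_2$ is connected. The substitution $(v,w)\mapsto(w,-v-w)$ lies in $SL_2(\Z)$, fixes $vw(v+w)$ and permutes its zeros cyclically. This proves the assertion. It implies that the telescope is the commutative monoid obtained by inverting $x$ \cite[Section 5]{BEH}.

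Second, inverting $x$ gives a group. Let $Z\to\PP^n$ be a section of $h$ over a local ring. Since $Z$ is semilocal, elementary transformations connect its label to the constant one. Embed $Z$ in $\A^m$ with ideal $I$, and choose polynomials $\phi_c$ that form a basis of $I/I^2$. Choose monic polynomials $Q_c(t_c)\in I$ in the coordinates $t_c$. For large $e$, the equations $\phi_c+Q_c(t_c)^e$ have leading forms $t_c^{e_c}$. They define a finite syntomic scheme that contains $Z$ as an open and closed subscheme. Scaling the lower terms connects this scheme to the product of the $V(t_c^{e_c})$. Finally, $V(t^e)$ is connected to $V(t^{e-1}(t-1))$, and so by induction to $e$ points. Thus $Z$ is, up to $\A^1$-homotopy, a summand of a multiple of $x$.

Let $\cH_l$ be the scheme of finite syntomic subschemes of degree $l$ of $\A^{l^2}$ with a morphism to $\PP^n$. Define $\cH_l\to\cH_{l+1}$ by adding the point $(0,\ldots,0,1)$ with label $x$. Then $\cH\to\colim_lh_l$ is a motivic equivalence. Indeed, its fibers are colimits of schemes of embeddings, and each transition map is locally null-homotopic, by a linear homotopy to a fixed embedding in the new coordinates.

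The collapse $\PP^n\to\PP^n/\PP^{n-1}$ sends $x$ to $0$, so it defines $\cH\to W^n_D$. The morphism $\MGL\wedge\PP^n_+\to\Sigma^{2n,n}\MGL$ has a section by the projective bundle theorem. Since $W^n_k$ and $W^n_K$ are connected, the induced sections land in the component $\{0\}\times\cH$.
\end{proof}

\begin{definition}
Let $U\in\Sm_k$. A lift of $y\in CH^n(U)$ consists of $\cU\in\Sm_D$, a class $v\in CH^n(\cU)$ and a motivic map $a:U\to\cU_k$ such that $a^*v_k=y$.
\end{definition}

\begin{proposition}\label{lifts}
Every $y\in CH^n(U)$ has a lift. The class
$$\cP_d(y):=F_d(a)^*\sigma(\cP_d(v_K))\in CH^{nd}(F_d(U))$$
does not depend on the lift.
\end{proposition}

\begin{proof}
For $n=0$, every class is pulled back from a disjoint union of copies of $\Spec(D)$ indexed by its values, and both claims are clear. Let $n\geq1$. Since $U$ is compact in $H(k)$, Lemma \ref{ind} shows that every class in $\MGL^{2n,n}(U)$ is the pullback, along a motivic map $U\to(\cH_l)_k$, of a class defined on some $\cH_l$. With Lemma \ref{HM}(1), this gives lifts.

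Next we construct a universal class over $K$. Apply $\cP_d$ to the tautological Chow classes on the $(\cH_l)_K$. The results are compatible, so by the Milnor exact sequence they come from a class on $F_d(\cH_K)=\colim_lF_d((\cH_l)_K)$. Pull it back along the section in Lemma \ref{ind} to get
$$\Theta\in H^{2nd,nd}(F_d(W_K^n),\Z).$$
Let $V\in\Sm_K$, and let $w:V\to W^n_K$ have Chow class $\overline w$. The composite $V\to\cH_K$ factors through some $(\cH_l)_K$, and $\cP_d$ is natural for motivic maps. Hence $F_d(w)^*\Theta=\cP_d(\overline w)$.

Now take two lifts of $y$. Passing to a product, we may assume that they are $(\cU,v,a)$ and $(\cU,v',a)$. Choose preimages $w,w'\in\MGL^{2n,n}(\cU)$ of $v,v'$. By Lemma \ref{HM}(1),
$$a^*(w_k-w'_k)=\sum_c b_cz_c$$
for finitely many $b_c\in L_{>0}$ and cobordism classes $z_c$ on $U$. By the first paragraph, after taking a further product we may assume that each $z_c$ comes from a class $\tilde z_c$ on $\cU$. Replace $w'$ by $w'+\sum b_c\tilde z_c$. This does not change $v'$, and now $a^*w_k=a^*w_k'$.

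By Lemma \ref{HM}(2), the two composites $U\to\cU_k\to i^*W^n_D$ are homotopic. Apply $F_d$, which commutes with $i^*$ and $j^*$, and pull back $\sigma(\Theta)$. By naturality of $\sigma$, the two results are $F_d(a)^*\sigma(\cP_d(v_K))$ and $F_d(a)^*\sigma(\cP_d(v'_K))$. So these classes are equal.
\end{proof}

\section{Definition of norms in characteristic $p$}\label{S:p}

\begin{proof}[Proof of Theorem \ref{main}]
First let $k=\Fp$. The maps $\cP_d$ of Proposition \ref{lifts} are compatible with stabilization and natural for motivic maps. Lemma \ref{universal} gives maps $N_f$ that satisfy (1). They have two further properties.

\begin{itemize}
\item[(a)] For framable $g:Z\to T$ with $T\in\Sm_k$, the norm of the tautological pullback of $y\in CH^n(U)$, which is a class on $R_g(U)$, is natural for motivic maps in $U$. Indeed, after replacing $T$ by a Jouanolou device, it is the pullback of $\cP_d(y)$ along a natural transformation $R_g\to F_d$, and Lemma \ref{weil} applies.
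\item[(b)] Let $f:\mathcal Y\to\mathcal X$ be framable and let $u:\mathcal Y\to\cU$ be a morphism, with $\mathcal X,\cU\in\Sm_D$. Then $N_{f_k}(u^*\sigma v)=\sigma N_{f_K}(u^*v)$ for all $v\in CH^n(\cU_K)$. Indeed, the choices in Lemma \ref{universal} can be made over $D$, and an extension of $v$ to $\cU$ is a lift of $\sigma v$.
\end{itemize}

Each of (2), (3) and (4) can be checked on a universal base. These bases are $F_d^{\mathrm{et}}(U)$, $F_d(U)$, $F_d(F_{d'}(U))$ and $F_d(U)\times F_{d'}(U)$. Each has the form $R_g(U)$ with $g$ defined over $D$, and the classes to be compared are natural for motivic maps by (a). Finitely many classes on $U$ have lifts with a common $\cU$ and $a$. So we may assume that $U=\cU_k$ and that the given classes are specializations. Then (3) and (4) follow from (b) and Proposition \ref{char0}. So does (2), because the cycle $y^{\times d}$ that defines the \'etale norm commutes with specialization. For (5), apply (b) to the Grassmannian over $D$.

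Now let $k$ be any field of characteristic $p$. It is a filtered union of smooth $\Fp$-algebras. The data $X,f,U,u,y$ descend to one of them, and Chow groups commute with the limit. We define $N_f(u^*y)$ by pullback from such a model. By (1) this is independent of the model, and properties (1)--(5) pass to the limit.

It remains to prove (6), in any characteristic. The scheme $Z$ is the fiber of the universal family over a rational point $z$ of $F=F_d(\Spec(k))$. Let $\delta\in CH^{nd}(X\times F)$ be the norm of $x$ along the universal family, minus $x^d$. Let $k'$ be the function field of the component of $F$ containing $z$.

The generic member of the family is \'etale and $k'$ is infinite, so this member is $\Spec(k'[t]/(Q))$ for a monic polynomial $Q$. Separable monic polynomials form an open subset of an affine space, and all its rational points induce the same pullback on Chow groups of products with $X$. Comparing $Q$ with a split polynomial gives $\delta=0$ on $X_{k'}$. Successive specialization along a regular system of parameters at $z$ shows that $\delta$ vanishes on $X\times z$.
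\end{proof}

\section{Total power operations}

Let $G$ be a finite group scheme of order $d$ over a field $k$. Following Totaro \cite{Tot}, $CH^*(X\times BG)$ is computed in each degree on $X\times E/G$, where $E$ is a large open subset of a representation on which $G$ acts freely.

\begin{definition}
For $X\in\Sm_k$ and $x\in CH^n(X)$, let $P_G(x)\in CH^{nd}(X\times BG)$ be the norm of the pullback of $x$ along the torsor $X\times E\to X\times E/G$.
\end{definition}

By Theorem \ref{main}(1), this is independent of $E$. Recall that $CH^*(X\times B\mu_p)=CH^*(X)[t]/(pt)$, where $t$ is the first Chern class of the standard character.

\begin{theorem}\label{power}
The operation $P_G$ is natural and multiplicative, and $P_G(x)$ restricts to $x^d$ on $X$. If $\mathrm{char}(k)=p$, then for $x\in CH^n(X)$ we have
$$P_{\mu_p}(x)=x^p+\sum_{i=0}^{n-1}(-t^{p-1})^{n-i}P^i(x),$$
where the $P^i$ are the operations of \cite{Pri}.
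\end{theorem}

\begin{proof}
The first sentence follows from (1), (3) and (6) of Theorem \ref{main}.

In characteristic $0$ the displayed formula defines the reduced powers, since the reduced regular representation of $\mu_p$ has Euler class $-t^{p-1}$ and the Bockstein terms vanish on Chow groups \cite[Section 9]{Voe}. In characteristic $p$ we may assume that $k=\Fp$, by continuity and \cite[Proposition 2.3]{Pri}. Both sides are natural for motivic maps. By Proposition \ref{lifts}, we may assume that $x=v_k$ for a class $v$ on a smooth $D$-scheme.

The torsors that approximate $B\mu_p$ are defined and framable over $D$. So $P_{\mu_p}(v_k)=\sigma P_{\mu_p}(v_K)$ by property (b) of Section \ref{S:p}. The operation $P^i$ over $k$ is the composite of the unit, of $i^*j_*P^i$ and of the retraction that defines $\sigma$ \cite[Theorem 2.2]{Pri}. So $P^i(v_k)=\sigma P^i(v_K)$ as well, and the formula specializes.
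\end{proof}

\section{Applications to Chern classes}

The first application extends the formula of Fulton and MacPherson \cite{FM} for \'etale covers. It applies, for example, to every isogeny of abelian varieties. It also applies to the relative Frobenius of any smooth connected variety whose tangent bundle has trivial class in reduced $K_0$.

\begin{corollary}
Let $f:Y\to X$ be framable of degree $d$, with $X\in\Sm_k$. Let $V$ be a vector bundle of rank $r$ on $Y$, and let $\zeta$ be the hyperplane class of $\PP^\infty$. Then
$$\sum_ic_i(f_*V)\zeta^{rd-i}=N_{f\times\PP^\infty}\Bigl(\sum_ic_i(V)\zeta^{r-i}\Bigr).$$
In particular, for given $f$, the integral Chern classes of $f_*V$ depend only on the rank and the Chern classes of $V$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}(5) to $V\otimes\cO(1)$ on $Y\times\PP^l$ for large $l$.
\end{proof}

\begin{corollary}
Let $G$ be a finite group scheme of order $d$ over a field of characteristic $p$. There is a ring homomorphism
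$$CH^*((BS_d)_{\mathbb{Q}_p})\to CH^*(BG)$$
that sends the Chern classes of the permutation representation to those of the regular representation $\cO(G)$.
\end{corollary}

\begin{proof}
Use the universal \'etale cover and Theorem \ref{rigid} to form the composite
$$CH^*((BS_d)_K)\to CH^*(F_d^{\mathrm{et}}(\Spec(K)))\cong CH^*(F_d(\Spec(K)))\xrightarrow{\sigma}CH^*(F_d(\Spec(\Fp))).$$
It sends the Chern classes of the permutation representation to those of $g_*\cO$, where $g$ is the universal family. Now pull back along a morphism that classifies $E\to E/G$ on a Jouanolou device. The proof of Lemma \ref{universal} shows that the result is independent of the choices.
\end{proof}

\section{Nonexistence of norms along all flat morphisms}\label{S:no}

By Theorem \ref{main}(3), our norms descend to Chow groups mod $p$. Without a hypothesis on $L_f$, even this much is impossible.

\begin{theorem}
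Let $p$ be a prime and let $k$ have characteristic $0$ or $p$. There is no family of maps
$$N_f:CH^1(Y)/p\to CH^p(X)/p,$$
indexed by the finite flat morphisms $f:Y\to X$ of degree $p$ in $\Sm_k$, that commutes with cartesian squares in $\Sm_k$ and is given by the product when $Y$ is a disjoint union of copies of $X$.
\end{theorem}

\begin{proof}
Suppose that such a family exists. Let $g:\PP^1\times\PP^{p-1}\to\PP^p$ be the universal divisor of degree $p$ on $\PP^1$. Put $R=R_g((\PP^1)^p)$. Its points are tuples $(Z,u_1,\ldots,u_p)$, where $Z$ is a divisor and $u_i:Z\to\PP^1$. Both $R$ and its universal family $f$ are smooth. Let $x_i=u_i^*[\infty]$.

Let $\epsilon_i:R\to R$ replace $u_i$ by the constant map $0$, and let $E_i\subset R$ be the divisor where $u_i$ takes the value $\infty$. Put
$$\delta=\prod_{i=1}^p(1-\epsilon_i^*)\,N_f(x_1+\cdots+x_p)=\sum_{I\subset\{1,\ldots,p\}}(-1)^{p-|I|}N_f\Bigl(\sum_{i\in I}x_i\Bigr).$$
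Outside $E_i$, forgetting $u_i$ is a vector bundle and $\epsilon_i$ is the projection onto its zero section. So $1-\epsilon_i^*$ takes values in classes supported on $E_i$. The same argument applies to Chow groups of any intersection of the other $E_l$, because these conditions do not involve $u_i$. Hence $\delta$ is represented by a cycle on $E=E_1\cap\cdots\cap E_p$. This intersection has codimension $p$ in every fiber over $\PP^p$. So $\delta$ is a linear combination of the components of $E$.

Choose distinct $a_1,\ldots,a_p\in k$ and let $Z_0=a_1+\cdots+a_p$. \'Etale locally near $Z_0\in\PP^p$, the pair $(R,E)$ is the product of the base with its fiber. The fiber of $R$ is $(\PP^1)^{p\times p}$, with coordinates $u_i(a_l)$ and hyperplane classes $x_{il}$. The fiber of $E$ is the reduced union of the subvarieties
$$E_\tau=\{u_i(a_{\tau(i)})=\infty\text{ for all }i\},$$
where $\tau$ runs through the self-maps of $\{1,\ldots,p\}$. Their classes $\prod_ix_{i,\tau(i)}$ are linearly independent mod $p$. On this fiber the norm is the product, so $\delta$ restricts to the sum of the $[E_\tau]$ with $\tau$ bijective. Thus the component of $E$ that contains $E_{\mathrm{id}}$ has coefficient $1$ in $\delta$.

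Let $s:\PP^p\to R$ be the section with $u_i(z)=1/(z-a_i)$. Then $s^{-1}(E_i)$ is the hyperplane of divisors through $a_i$. So $s$ meets $E$ only over $Z_0$, transversally, at a point that lies on $E_{\mathrm{id}}$ and on no other $E_\tau$. Hence $s^*\delta$ is the class of a point, which is nonzero mod $p$.

On the other hand, all $x_i$ pull back to the same class $x$. Therefore
$$s^*\delta=\sum_{l=0}^p(-1)^{p-l}\binom{p}{l}N_g(lx)=N_g(0)+(-1)^pN_g(0)=0$$
in $CH^p(\PP^p)/p$. This is a contradiction.
\end{proof}

\end{document}
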